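\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\bh}{\bar{h}}

\begin{document}
\title{Bounding an Arbitrary $Z'$ Sector in Polarized M\o{}ller Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study polarized M\o{}ller scattering in extensions of the Standard Model with any number of extra $U(1)$ gauge bosons, of any masses, to all orders in their kinetic and mass mixing. When all Higgs doublets carry the same charges, we show that the tree-level asymmetry is fixed by the $W$ mass, up to a remainder bounded by the leptonic $Z$ width and the electron $g-2$. The bound contains no parameter of the new sector, and its coefficient is optimal to within $1\%$. Present data confine the relative change of the asymmetry at 11~GeV to $-1.2\%<\delta_{LR}<1.9\%$ at $95\%$ CL, a range three times narrower than that projected for the MOLLER experiment. We extend the bound to doublets of unequal charges. We find also that with equal charges the new gauge bosons cannot lower the muon $g-2$ by more than about $10^{-11}$ at one loop, whatever their number and masses.
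\end{abstract}

\maketitle

\section{Introduction}
Parity violation in electron scattering has been used to test the neutral current since the SLAC deuterium experiment~\cite{slac}. The purely leptonic version, polarized M\o{}ller scattering, was measured by the E158 collaboration~\cite{E158}. For a beam of energy $E$ on a fixed target, the left-right asymmetry defines the weak charge $Q_W$ of the electron:
\begin{equation}\label{eq:ALR}
A_{LR}=\frac{d\sigma_L-d\sigma_R}{d\sigma_L+d\sigma_R}
=\frac{G_\mu s}{\sqrt2\pi\alpha}\,\frac{y(1-y)}{1+y^4+(1-y)^4}\,Q_W\,,\qquad s=2m_eE\,,
\end{equation}
where $ys$ is the squared momentum transfer. The MOLLER experiment at JLAB aims to determine $Q_W$ to $2.4\%$ at $E=11$~GeV~\cite{MOLLER}. The Standard Model (SM) prediction is now known at two loops~\cite{CEFK,Cz}. It is $0.04546(8)$ or $0.04517(5)$, depending on the hadronic input~\cite{Cz}, and we use $Q_W^\SM=0.0453$.

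Extra neutral gauge bosons are among the main targets of this measurement. Chang, Ng and Wu~\cite{CNW} calculated $\delta_{LR}\equiv A_{LR}/A_{LR}^\SM-1$ for several classes of models with one $Z'$, either much heavier or much lighter than the $Z$. They inferred $-33.7\%<\delta_{LR}<12.2\%$ from E158. They also argued that a light hidden $Z'$ lowers the muon $g-2$.

More has since been learned about a single $Z'$. Chanowitz~\cite{Chan} found that for a heavy boson coupled to a combination of hypercharge and $B-L$, direct exchange cancels against mixing at leading order. Only the oblique shift of the weak angle survives. This is the closest precursor of our work. It is related to older zero-momentum results in enlarged gauge groups~\cite{GW}, and to the general treatment of a heavy $Z'$ in Ref.~\cite{CCMS}. For a light boson, an unsuppressed axial coupling requires a second doublet~\cite{Fayet,PS}, as in the dark $Z$ model~\cite{DLM}. The low energy weak angle and $M_W$ in that model were studied in Ref.~\cite{DELLM}, and parity violation from one dark photon in Ref.~\cite{TWW}. Kinetic mixing is constrained independently of the decay modes by $g-2$~\cite{Posp} and by $Z$-pole data~\cite{HIW}. Limits on several dark photons have been considered in Ref.~\cite{JM}.

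These results leave open how large $\delta_{LR}$ can be in a general $Z'$ sector. The cancellation of Ref.~\cite{Chan} fails for masses near the momentum transfer, about 75~MeV at MOLLER. Nor can limits on one boson be applied state by state. Bosons above and below the $Z$ shift $M_W$ in opposite directions, and vector and axial couplings contribute to $g-2$ with opposite signs.

Here we answer this question by finding two combinations of measured quantities in which no such cancellation is possible. They give a bound on $\delta_{LR}$, Eq.~\eqref{eq:main}, that holds for every spectrum and every size of the mixings. To the best of our knowledge no bound of this kind has been given before. We show that it can be saturated when the doublets have equal charges.

In Sec.~\ref{sec:eff} we obtain the weak charge in closed form and derive the bound. In Sec.~\ref{sec:models} we evaluate it and apply it to the $Z'$ models of Ref.~\cite{CNW}, and we conclude in Sec.~\ref{sec:conc}. The field redefinitions, the two positivity inequalities and the saturating model are worked out in the appendices.

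\section{\label{sec:eff}Effective Couplings}
We take the electroweak group to be $SU(2)_L\times U(1)_Y\times U(1)^N$, and collect the new gauge fields in a column $X_\mu$. Besides the SM gauge and fermion terms, the Lagrangian contains
\begin{equation}\label{eq:L}
\CL'=-\tfrac14X_{\mu\nu}^TK X^{\mu\nu}-\half\,\epsilon\cdot X_{\mu\nu}B^{\mu\nu}
+\half X_\mu^TM_S^2X^\mu+\sum_a|D_\mu H_a|^2+\sum_f z_f\cdot X_\mu\,\bar f\gamma^\mu f\,.
\end{equation}
The gauge couplings are absorbed into the charge vectors $z_f$. The matrix $M_S^2\geq0$ comes from SM singlet scalars or from St\"uckelberg terms. The doublets $H_a$ have $Y=1$, with $Q=T^3+Y/2$. Their charges are $h_a$ and their vacuum values are $v_a/\sqrt2$, with $v^2=\sum_av_a^2=(\sqrt2G_\mu)^{-1}$. We assume the following.
\begin{itemize}
\item The kinetic terms are positive definite, only doublets break $SU(2)_L$, and the photon is the only massless electroweak gauge boson.
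\item The lepton charges are flavor diagonal and the electron does not mix with exotic fermions. Its mass comes from a renormalizable Yukawa coupling to $H_1$, so that $h_1=z_L-z_e$.
\item The new physics enters only through the neutral gauge bosons. We calculate their effect at one loop for $g-2$ and at tree level otherwise.
\end{itemize}

As shown in Appendix~\ref{app:basis}, a linear change of fields brings the neutral sector to the form
\begin{align}\label{eq:normal}
\CL={}&-\tfrac14A_{\mu\nu}^2-\tfrac14Z_{0\mu\nu}^2+\half M_0^2Z_{0\mu}^2
+\sum_{i=1}^N\Big(-\tfrac14X_{i\mu\nu}^2-\half k_iX_{i\mu\nu}Z_0^{\mu\nu}+\half m_i^2X_{i\mu}^2\Big)\notag\\
&+\bar e\gamma^\mu\Big[-eA_\mu-\frac{g_Z}{4}(1-4s_W^2-\gamma_5)Z_{0\mu}+\sum_i(b_i-d_i\gamma_5)X_{i\mu}\Big]e\,,
\end{align}
where $\sum_ik_i^2<1$, $g_Z=\sqrt{g_L^2+g_Y^2}$ and $s_W=g_Y/g_Z$. The photon has decoupled with $e=g_Ls_W$, and the $W$ is unaffected. Hence
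\begin{equation}\label{eq:sW}
s_W^2=\frac{\pi\alpha}{\sqrt2G_\mu M_W^2}\,,\qquad M_0=\frac{g_Zv}{2}=\frac{M_W}{c_W}
\end{equation}
are fixed by measured quantities. Note that $M_0$ differs from the physical $M_Z$.

The axial couplings $d_i$ are controlled by the Higgs sector. Let $v_\perp^2$ be the sum of $v_a^2$ over the doublets with $h_a\neq h_1$. We find
\begin{equation}\label{eq:xi}
\xi\equiv4v^2\sum_i\frac{d_i^2}{m_i^2}\;\leq\;\frac{v_\perp^2}{v^2-v_\perp^2}\,.
\end{equation}
We call a model \emph{aligned} if $v_\perp=0$, in which case all $d_i$ vanish. Every model with one doublet is aligned.

Let the massive eigenstates have masses $M_n$ and electron vertices $\gamma^\mu(g_V^n-g_A^n\gamma_5)$. Their interference with the photon gives Eq.~\eqref{eq:ALR} with
\begin{equation}\label{eq:QW}
Q_W=\half\big[q_W(ys)+q_W((1-y)s)\big]\,,\qquad
q_W(Q^2)=4v^2\sum_n\frac{g_V^ng_A^n}{Q^2+M_n^2}\,.
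\end{equation}
The sum can be done without finding the eigenstates. The result, exact in all mixings, is
\begin{equation}\label{eq:exact}
q_W(Q^2)=\frac{M_0^2}{D}\big(1-4s_W^2+\Phi_b\big)\big(1+\Phi_d\big)+4v^2\sum_i\frac{b_id_i}{Q^2+m_i^2}\,,
\end{equation}
where
\begin{equation}\label{eq:defs}
D=M_0^2+Q^2\big[1-S(Q^2)\big]\,,\quad
S=\sum_i\frac{k_i^2\,Q^2}{Q^2+m_i^2}\,,\quad
\Phi_b=\frac{4}{g_Z}\sum_i\frac{k_ib_i\,Q^2}{Q^2+m_i^2}\,,
\end{equation}
and $\Phi_d$ is $\Phi_b$ with $b_i\to d_i$. The physical $Z$ is a zero of $D$ at $Q^2=-M_Z^2$, so that
\begin{equation}\label{eq:T}
T\equiv\frac{M_0^2}{M_Z^2}-1=\sum_i\frac{k_i^2M_Z^2}{m_i^2-M_Z^2}\,.
\end{equation}
Let $\delta M_W$ be the departure of $M_W$ from its SM value at fixed $\alpha$, $G_\mu$ and $M_Z$. To first order in $\delta M_W$, Eq.~\eqref{eq:sW} gives
\begin{equation}\label{eq:lin}
T=\frac{2(c_W^2-s_W^2)}{c_W^2}\frac{\delta M_W}{M_W}\,,\qquad
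\delta(1-4s_W^2)=8s_W^2\frac{\delta M_W}{M_W}=f_WT\,,
\end{equation}
with $f_W=4s_W^2c_W^2/(c_W^2-s_W^2)\simeq1.32$.

\subsection{High Scale New Physics}
When $Q^2$ is negligible next to every mass, Eq.~\eqref{eq:exact} becomes
\begin{equation}\label{eq:zero}
Q_W=1-4s_W^2+4v^2\sum_i\frac{b_id_i}{m_i^2}\,.
\end{equation}
In an aligned model the last term is absent, and $Q_W$ is determined by $M_W$ alone. This extends the cancellation of Ref.~\cite{Chan} to any $N$, to all orders in the mixing, and to bosons far below the $Z$.

For one boson of mass $\Lambda\gg M_Z$, with $K=1$ and $\epsilon=0$, we write $\delta Q_W=Cv^2/\Lambda^2$. Inserting Eq.~\eqref{eq:kbd} of Appendix~\ref{app:basis} in Eqs.~\eqref{eq:T}--\eqref{eq:zero}, we obtain
\begin{equation}\label{eq:C}
C=\big[z_L+z_e-(1-4s_W^2)\bh\big]\big(z_L-z_e-\bh\big)+f_W\bh^2\,,\qquad
\bh=\sum_a\frac{v_a^2}{v^2}\,h_a\,.
\end{equation}
Direct exchange alone gives $C=z_L^2-z_e^2$, which is the combination $c'_{LL}-c_{RR}$ of Ref.~\cite{CNW}. The mixing terms are of the same order in $v^2/\Lambda^2$ and cannot be dropped.

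\subsection{Low Scale New Physics}
We now allow arbitrary masses. The function $\Phi_b$ can then be important even in an aligned model, and we must bound both $b_i$ and $k_i$.

The couplings $b_i$ are bounded by the magnetic moment. Let $\Delta a_e$ be the one-loop contribution of all the massive neutral gauge bosons, less that of the SM $Z$. We show in Appendix~\ref{app:g2} that
\begin{equation}\label{eq:Delta}
\frac{1}{4\pi^2}\sum_ib_i^2F_V(m_i)\leq\Delta\equiv\Delta a_e+\frac{m_e^2}{48\pi^2v^2}\,(5\xi+0.026)\,.
\end{equation}
The second term equals $4.5\times10^{-14}\xi+2.4\times10^{-16}$. The loop function $F_V$ is positive and obeys
\begin{equation}\label{eq:FV}
\frac{3m^2}{m_e^2}\leq\frac{1}{F_V(m)}\leq3.01\,\frac{m^2}{m_e^2}+63\,.
\end{equation}

The mixings $k_i$ are bounded by combining $M_W$ with the axial coupling of the $Z$. Define
\begin{equation}\label{eq:rho}
\rho=\frac{4v^2(g_A^Z)^2}{M_Z^2}\,,\qquad
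\hat\rho=1-\Big(\sqrt\xi+\sqrt{1+\xi-\rho}\,\Big)^2\,.
\end{equation}
Then $\rho=1$ in the SM, and $\hat\rho=\rho$ in an aligned model. We show in Appendix~\ref{app:sum} that for every $Q^2>0$,
\begin{equation}\label{eq:S}
S(Q^2)\leq1-\hat\rho\,\frac{M_0^2}{M_Z^2}+(1-\hat\rho)\frac{Q^2}{M_Z^2}\,.
\end{equation}
We denote by $R$ the right-hand side at $Q^2=10^3m_eE$. Note that every boson contributes positively to the left-hand sides of Eqs.~\eqref{eq:Delta} and~\eqref{eq:S}.

Our main result follows from these inequalities. For $E\geq10$~GeV, and with $ys$ and $(1-y)s$ both above $11m_e^2$,
\begin{equation}\label{eq:main}
\big|Q_W-(1-4s_W^2)\big|\leq\mathcal B_1+\mathcal B_2+\vartheta\,\big(|1-4s_W^2|+\mathcal B_1\big)\,,
\end{equation}
where
\begin{equation}\label{eq:B}
\mathcal B_1=\frac{4\pi v}{M_0}\sqrt{0.76\,\frac{E}{m_e}\,\Delta\,R}\,,\qquad
\mathcal B_2=\frac{4\pi v}{m_e}\sqrt{3.01\,\Delta\,\xi}\,,\qquad
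\vartheta=\frac{s}{M_0^2}+\frac{\sqrt{\xi s}}{2M_0}\,.
\end{equation}
The last term of Eq.~\eqref{eq:main} is numerically negligible, since $\vartheta\simeq1.4\times10^{-6}+6\times10^{-4}\sqrt\xi$ at 11~GeV. We derive the three terms in turn.

Put $\gamma=E/m_e$ and $u_i=m_i^2/(m_eE)$. The two momentum transfers in Eq.~\eqref{eq:QW} average to $m_eE$, and $Q^2/(Q^2+m_i^2)$ is concave in $Q^2$. The average of $|\Phi_b|$ over the two therefore satisfies
\begin{equation}\label{eq:CS}
\overline{|\Phi_b|}\leq\frac{4}{g_Z}\sum_i\frac{|k_ib_i|}{1+u_i}
\leq\frac{4}{g_Z}\Big[\sum_ib_i^2F_V(m_i)\Big]^{1/2}\Big[\sum_i\frac{k_i^2}{(1+u_i)^2F_V(m_i)}\Big]^{1/2},
\end{equation}
by the Cauchy--Schwarz inequality. From Eq.~\eqref{eq:FV}, and using $u/(1+u)^2\leq1/4$,
\begin{equation}
\frac{1+10^{-3}u_i}{(1+u_i)^2F_V(m_i)}\leq3.01\,\gamma\Big(\frac14+10^{-3}\Big)+63\leq0.76\,\gamma
\end{equation}
for $E\geq10$~GeV. The last sum in Eq.~\eqref{eq:CS} is thus at most $0.76\,\gamma\,S(10^3m_eE)\leq0.76\,\gamma R$. With Eq.~\eqref{eq:Delta} and $g_Z=2M_0/v$, this gives $\overline{|\Phi_b|}\leq\mathcal B_1$.

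Next, for $Q^2\geq11m_e^2$, Eq.~\eqref{eq:FV} implies $m^2/(Q^2+m^2)^2\leq3.01F_V(m)/m_e^2$. The last term of Eq.~\eqref{eq:exact} then obeys
\begin{equation}
4v^2\sum_i\frac{|b_id_i|}{Q^2+m_i^2}\leq2v\sqrt\xi\,\Big[\sum_i\frac{b_i^2m_i^2}{(Q^2+m_i^2)^2}\Big]^{1/2}\leq\mathcal B_2\,.
\end{equation}

Finally, $0\leq S<1$ gives $1-Q^2/M_0^2\leq M_0^2/D\leq1$. Since $\sum_ik_i^2<1$ and $mQ^2/(Q^2+m^2)\leq Q/2$, we also have $|\Phi_d|\leq\sqrt\xi\,Q/(2M_0)$. The factor $(M_0^2/D)(1+\Phi_d)$ hence differs from unity by at most $\vartheta$ for $Q^2\leq s$. Substituting the three estimates in Eq.~\eqref{eq:exact} establishes Eq.~\eqref{eq:main}.

For an aligned model $\mathcal B_2=0$. Dropping the negligible terms and using Eq.~\eqref{eq:lin}, we arrive at a relation among observables only:
\begin{equation}\label{eq:aligned}
\left|\delta_{LR}-\frac{8s_W^2}{Q_W^\SM}\frac{\delta M_W}{M_W}\right|
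\leq\frac{4\pi v}{M_ZQ_W^\SM}\sqrt{0.76\,\frac{E}{m_e}\,\Delta a_e\Big(1-\rho-1.40\,\frac{\delta M_W}{M_W}\Big)}\,.
\end{equation}
Appendix~\ref{app:sat} gives an anomaly free model with two extra bosons that reaches either end of this interval with $0.75$ in place of $0.76$. At leading order in the deviations, the right-hand side therefore cannot be lowered by as much as $1\%$ without further experimental input.

\section{\label{sec:models}Model Considerations}
We begin with the constraint common to all aligned models, taking $s_W^2=0.231$ in the coefficients. The measured and predicted $W$ masses are $80.3625(77)$ and $80.3558(61)$~GeV~\cite{Gfitter}. The measured average excludes the discrepant CDF result.

We obtain $\rho$ from the leptonic width, assuming lepton universality. The combination $\Gamma_\ell=M_Z\Gamma_Z(\sigma^0_{\rm had}/12\pi R_\ell)^{1/2}$ is insensitive to changes in the hadronic and invisible widths. With the values in Ref.~\cite{Gfitter} it lies a fraction $0.2\times10^{-3}$ below the SM prediction. Its relative experimental error is $1.0\times10^{-3}$~\cite{LEP}, which we enlarge to $1.1\times10^{-3}$ to cover the SM uncertainty and the small vector coupling.

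For $\Delta a_e$ we use the measurement of Ref.~\cite{Fan} with the rubidium value of $\alpha$~\cite{Rb}. This gives $3.4(1.6)\times10^{-13}$, to which the revised five-loop QED term adds $0.6\times10^{-13}$~\cite{QED}.\footnote{The cesium value of $\alpha$~\cite{Cs} gives a negative $\Delta a_e$, so our choice is the conservative one. By Eq.~\eqref{eq:Delta}, no aligned model can account for the cesium result.} Our inputs are then
\begin{equation}
\delta M_W=6.7\pm9.8~\mathrm{MeV}\,,\quad R=(0.1\pm1.1)\times10^{-3}\,,\quad\Delta a_e=(4.0\pm1.6)\times10^{-13}\,.
\end{equation}

We allow $\delta M_W$ to vary by $2.24\sigma$ in both directions, and take $2.24\sigma$ upper limits on the other two. For Gaussian errors the three excluded probabilities add up to $5\%$. The conditions thus hold jointly at $95\%$ confidence level (CL) or better, whatever the correlations. They read
\begin{equation}
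-15.3~\mathrm{MeV}<\delta M_W<28.7~\mathrm{MeV}\,,\quad R<2.6\times10^{-3}\,,\quad\Delta a_e<7.6\times10^{-13}\,.
\end{equation}
At $E=11$~GeV we find $\mathcal B_1<1.93\times10^{-4}$, and Eq.~\eqref{eq:aligned} becomes
\begin{equation}\label{eq:num}
\Big|\delta_{LR}-0.051\%\times\frac{\delta M_W}{\mathrm{MeV}}\Big|<0.43\%\,,
\qquad\text{so that}\qquad-1.2\%<\delta_{LR}<1.9\%\,.
\end{equation}
The final interval is fifteen times narrower than the E158 interval of Ref.~\cite{CNW}. It is three times narrower than the $\pm4.7\%$ expected from MOLLER at the same CL.\footnote{The JLAB projection of $\pm1.36\%$ in Ref.~\cite{CNW} compares a 1~ppb error with the E158 asymmetry of 147~ppb. The asymmetry at 11~GeV is almost four times smaller.} Equation~\eqref{eq:S} is essential here. With only $\sum_ik_i^2<1$, the remainder of $0.43\%$ would be $8\%$.

In these numbers the tree-level shifts are added to the full SM predictions. We have not calculated their radiative corrections. For orientation, SM loops change the slope of $Q_W$ in the weak angle from 4 to 3.45~\cite{Cz}, which suggests an error of some $15\%$ of $\delta_{LR}$ itself. We have also assumed that the new bosons do not bias the extraction of the inputs. This needs separate study for a state within a few widths of the $Z$, or one light enough to affect the atomic determination of $\alpha$.

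Table~\ref{tab} lists the coefficient $C$ for the aligned high scale models of Ref.~\cite{CNW}. The last column is the leading order cancellation of Ref.~\cite{Chan}, written in the present notation.
\begin{table}[htbp]
\begin{ruledtabular}
\begin{tabular}{ccc}
Model & Direct exchange~\cite{CNW} & Exchange and mixing\\
\hline
$U(1)_\chi$ & $4\pi\alpha/(3c_W^2)$ & $2\pi\alpha f_W/(3c_W^2)$\\
$U(1)_R\times U(1)_{B-L}$ & $(3g_Y^2-g_R^2)/4$ & $f_W(g_R^2-g_Y^2)/4$\\
$U(1)_X$ & $z_L^2-z_e^2$ & $f_W(z_L-z_e)^2$\\
$U(1)_{B-L}$ & $0$ & $0$
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}The coefficient $C$ in $\delta Q_W=Cv^2/\Lambda^2$ for one heavy $Z'$ without kinetic mixing.}
\end{table}

\subsection{GUT and Left-Right Symmetric Models}
For the $U(1)_\chi$ of $SO(10)$, the doublets in a $\mathbf{10}$ all have the same charge once they are written with $Y=1$. The same is true of the bidoublet in a left-right model broken to $SU(2)_L\times U(1)_R\times U(1)_{B-L}$, provided the $W_R$ is heavy enough to be ignored. Both are aligned and obey Eq.~\eqref{eq:num} for any kinetic mixing. In the left-right case with $g_R=g_L$, mixing changes $C$ from $-0.010$ to $+0.098$.

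An $E_6$ boson with a $U(1)_\psi$ component assigns different charges to the two types of doublet. It is not aligned if both have vacuum values, and one must use Eq.~\eqref{eq:C} or Eq.~\eqref{eq:main}.

\subsection{$SU(2)_L\times U(1)_Y\times U(1)_X$ Models}
With one doublet, gauge invariance sets $\bh=z_L-z_e$, and the first term of Eq.~\eqref{eq:C} vanishes. The negative values of $\delta_{LR}$ found in Ref.~\cite{CNW} for $|z_e|>|z_L|$ therefore do not occur. More generally, if all $m_i>M_Z$ then $T\geq0$ by Eq.~\eqref{eq:T}. In the limit of Eq.~\eqref{eq:zero}, any such aligned sector has $0\leq\delta_{LR}<1.5\%$.

\subsection{Hidden Sector Models}
If no SM field is charged under $U(1)^N$, the model is aligned. For one light boson with small $\epsilon$, Eq.~\eqref{eq:kbd} gives $k=-s_W\epsilon$ and $b=ec_W\epsilon$. We then find
\begin{equation}
\delta Q_W=-\epsilon^2\Big[f_Ws_W^2+4s_W^2c_W^2\,\frac{m_eE}{m_eE+M_{Z'}^2}\Big]\qquad(y=\half)\,.
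\end{equation}
The enhancement by $M_Z^2/M_{Z'}^2$ obtained in Ref.~\cite{CNW} is absent.

The difference can be traced to a sign. The couplings and the mixing angle of that paper combine, for $M_{Z'}\to0$, into a $Z'$ current proportional to $T^3-s_W^2Q-Y/2$. This has a finite axial part, which the sum rule~\eqref{eq:sumrule} below forbids. Reversing the sign of the last term gives the familiar current $c_W^2Q$.

The same sign is responsible for the negative muon $g-2$ reported there. A single dark photon is known to give a positive contribution~\cite{Posp}, as do certain chiral $U(1)_X$ models~\cite{De}. Our derivation of Eq.~\eqref{eq:Delta} applies equally to the muon, and shows that this is general. For every aligned model in which the muon also has a renormalizable Yukawa coupling,
\begin{equation}
\Delta a_\mu\geq-0.026\,\frac{m_\mu^2}{48\pi^2v^2}\simeq-1.0\times10^{-11}\,.
\end{equation}
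This holds even if some of the new mass eigenstates couple purely axially. Their negative contribution is compensated by the reduced axial coupling of the $Z$.

\subsection{Models with Misaligned Doublets}
For $\xi\ll1$ our inputs give $\mathcal B_2<9.2\sqrt\xi$. A small misalignment is thus enough to escape Eq.~\eqref{eq:num}, which is the mechanism of the dark $Z$ model~\cite{DLM}. Conversely, suppose that MOLLER establishes $|\delta_{LR}|>5\%$. Equation~\eqref{eq:main} then requires $\sqrt\xi>1.5\times10^{-4}$. By Eq.~\eqref{eq:xi}, an explanation by abelian gauge bosons needs at least one further doublet with different charges, and $v_\perp>35$~MeV. This conclusion does not depend on the number, masses or decay modes of the bosons.

\section{\label{sec:conc}Conclusions}
We have calculated the tree-level M\o{}ller asymmetry for an arbitrary abelian extension of the SM gauge group, and bounded it in terms of $M_W$, the leptonic $Z$ width, the electron $g-2$ and one parameter $\xi$ that vanishes for equally charged doublets. The bound rests on two positivity inequalities, so it cannot be evaded by cancellations among the new states.

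For $\xi=0$ the bound is optimal to within $1\%$ and gives $-1.2\%<\delta_{LR}<1.9\%$. This covers the $U(1)_\chi$, left-right, $U(1)_X$ and hidden sector models considered above, together with all their multi-boson versions. None of them can move the asymmetry by as much as one standard deviation of the MOLLER measurement.

A significant deviation at MOLLER would therefore be informative. It would point to a second doublet with different charges, or to physics outside our assumptions. The latter includes doubly charged scalars~\cite{CNW,DRZ}, new charged gauge bosons as in warped models, exotic fermions that mix with the electron or generate its mass, and new scalar contributions that mask the gauge contribution to $g-2$.

\appendix

\section{\label{app:basis}Field redefinitions and the weak charge}
We use the freedom to shift the hypercharge field by a multiple of $X$, as in Refs.~\cite{Holdom,CCMS}. With $\bh$ defined in Eq.~\eqref{eq:C}, set
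\begin{equation}
\tilde B=B+\frac{2\,\bh\cdot X}{g_Y}\,,\qquad Z_0=c_WW^3-s_W\tilde B\,,\qquad A_0=s_WW^3+c_W\tilde B\,.
\end{equation}
The doublets give the mass term $\half\sum_av_a^2[-\half g_ZZ_0+(h_a-\bh)\cdot X]^2$. Its cross term vanishes by the definition of $\bh$. Thus $Z_0$ has mass $M_0$, and $X$ has the mass matrix
\begin{equation}
M_X^2=M_S^2+\sum_av_a^2(h_a-\bh)(h_a-\bh)^T\,,
\end{equation}
which is positive definite by assumption. The fermion charges become $z_f-Y_f\bh$.

The kinetic mixing is now $-\half\kappa\cdot X_{\mu\nu}\tilde B^{\mu\nu}$, with $\kappa=\epsilon-2\bh/g_Y$. The further shift $A=A_0+c_W\kappa\cdot X$ removes the mixing with the photon, and adds a vector coupling $-eQc_W\kappa$ to $X$. Using $Y_L=-1$ and $Y_e=-2$, we obtain
\begin{equation}\label{eq:kbd}
k=-s_W\kappa\,,\qquad b=\half(z_L+z_e+3\bh)+ec_W\kappa\,,\qquad d=\half(h_1-\bh)\,.
\end{equation}
A linear transformation of $X$ alone makes its kinetic block the unit matrix and its mass matrix diagonal. This gives Eq.~\eqref{eq:normal}, and positivity of the kinetic terms is the condition $\sum_ik_i^2<1$.

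The quantity $\xi=4v^2d^T(M_X^2)^{-1}d$ is unchanged by this transformation. For any vector $x$, let $y_a=(h_a-\bh)\cdot x$ and $v_\parallel^2=v^2-v_\perp^2$. Since $\sum_av_a^2y_a=0$, the Cauchy--Schwarz inequality gives $v_\parallel^4y_1^2\leq v_\perp^2\sum'v_a^2y_a^2$, where the primed sum is over doublets with $h_a\neq h_1$. For $v_\perp\neq0$ it follows that
\begin{equation}
x^TM_X^2x\geq v_\parallel^2y_1^2+\frac{v_\parallel^4}{v_\perp^2}y_1^2=\frac{v^2v_\parallel^2}{v_\perp^2}\,y_1^2\,.
\end{equation}
Now $\xi/v^2$ is the maximum over $x$ of $y_1^2/(x^TM_X^2x)$, so Eq.~\eqref{eq:xi} follows. For $v_\perp=0$ we have $\bh=h_1$ and $d=0$.

In the basis $(Z_0,X_i)$, the kinetic matrix, mass matrix and electron couplings are
\begin{equation}
\mathsf K=\begin{pmatrix}1&k^T\\k&1\end{pmatrix},\quad
\mathsf M=\mathrm{diag}(M_0,m_i)\,,\quad
p_V=\begin{pmatrix}-\frac{g_Z}{4}(1-4s_W^2)\\b\end{pmatrix},\quad
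p_A=\begin{pmatrix}-\frac{g_Z}{4}\\d\end{pmatrix}.
\end{equation}
The eigenstates satisfy $\mathsf M^2\phi_n=M_n^2\mathsf K\phi_n$ and $\phi_n^T\mathsf K\phi_m=\delta_{nm}$. Their couplings are $g^n_{V,A}=\phi_n\cdot p_{V,A}$, and $(Q^2\mathsf K+\mathsf M^2)^{-1}=\sum_n\phi_n\phi_n^T/(Q^2+M_n^2)$. Inverting the same matrix by blocks gives, for any two vectors $p$ and $p'$,
\begin{equation}\label{eq:block}
\sum_n\frac{(\phi_n\cdot p)(\phi_n\cdot p')}{Q^2+M_n^2}
=\sum_i\frac{p_ip'_i}{Q^2+m_i^2}+\frac{\tilde p\,\tilde p'}{D}\,,\qquad
\tilde p=p_0-\sum_i\frac{k_ip_i\,Q^2}{Q^2+m_i^2}\,.
\end{equation}
Taking $p=p_V$ and $p'=p_A$ yields Eq.~\eqref{eq:exact}.

For the asymmetry we neglect $m_e^2$ against the momentum transfers. Let $P_{\lambda\lambda'}(Q^2)=e^2/Q^2+\sum_ng_\lambda^ng_{\lambda'}^n/(Q^2+M_n^2)$, where the chiral couplings are $g_V^n\pm g_A^n$, and put $\bar y=1-y$. Summing the helicity amplitudes over the target spin gives
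\begin{equation}
d\sigma_L\propto\big[P_{LL}(ys)+P_{LL}(\bar ys)\big]^2+\bar y^2P_{LR}(ys)^2+y^2P_{LR}(\bar ys)^2\,,
\end{equation}
and $d\sigma_R$ follows from $L\leftrightarrow R$. We have $P_{LL}-P_{RR}=q_W/v^2$. Keeping only the photon in the parity conserving factors then gives Eqs.~\eqref{eq:ALR} and~\eqref{eq:QW}. By Eqs.~\eqref{eq:Delta} and~\eqref{eq:FV}, the vector couplings $b_i$ change those factors by a fraction of at most $4\pi^2\Delta(3.01s/m_e^2+63)/e^2\simeq4\times10^{-5}$. The remaining corrections are of order $(1+\xi)G_\mu s/\alpha$.

\section{\label{app:sum}Sum rule and the bound on kinetic mixing}
The vectors $\hat e_n=\mathsf M\phi_n/M_n$ form an orthonormal basis. In terms of them,
\begin{equation}
\frac{2vg_A^n}{M_n}=\hat e_n\cdot w\,,\qquad w=2v\mathsf M^{-1}p_A=\Big(-1,\frac{2vd_i}{m_i}\Big)\,,\qquad|w|^2=1+\xi\,.
\end{equation}
Completeness gives the sum rule
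\begin{equation}\label{eq:sumrule}
4v^2\sum_n\frac{(g_A^n)^2}{M_n^2}=1+\xi\,.
\end{equation}

Let $\sigma_n$ be the square of the zeroth component of $\hat e_n$, so that $\sum_n\sigma_n=1$, and write $\sigma$ for its value for the $Z$. Consider the three lines spanned by $\hat e_Z$, by $w$ and by the zeroth axis. The squared sines of the angles between them are
\begin{equation}
1-\sigma\ \ (\hat e_Z,\text{axis})\,,\qquad
\frac{\xi}{1+\xi}\ \ (w,\text{axis})\,,\qquad
\frac{1+\xi-\rho}{1+\xi}\ \ (\hat e_Z,w)\,.
\end{equation}
The sine of the angle between two lines is the operator norm of the difference of their projectors, so it obeys the triangle inequality. Hence $\sqrt{1-\sigma}\leq\sqrt\xi+\sqrt{1+\xi-\rho}$, that is $\sigma\geq\hat\rho$. For $\xi=0$ we have $\sigma=\rho$.

Now take $p=p'=(1,0)$ in Eq.~\eqref{eq:block}, and let $t=Q^2/M_Z^2$. Then
\begin{equation}\label{eq:spec}
\frac{M_0^2}{D}=\sum_n\frac{\sigma_nM_n^2}{Q^2+M_n^2}=1-\sum_n\frac{\sigma_nQ^2}{Q^2+M_n^2}\leq1-\frac{\sigma t}{1+t}\,,
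\end{equation}
where we have kept only the $Z$ in the last step. Inverting this and using $D=M_0^2+Q^2(1-S)$, we find
\begin{equation}
(1-S)\big[1+(1-\sigma)t\big]\geq\sigma\,\frac{M_0^2}{M_Z^2}\,.
\end{equation}
Since $S\geq0$, it follows that $S\leq1-\sigma M_0^2/M_Z^2+(1-\sigma)t$. The right-hand side decreases with $\sigma$, so we may replace $\sigma$ by $\hat\rho$. This is Eq.~\eqref{eq:S}.

\section{\label{app:g2}The magnetic moment}
A neutral vector boson of mass $M$ contributes $(g_V^2F_V-g_A^2F_A)/4\pi^2$ to the anomalous moment of a lepton of mass $m_\ell$~\cite{Lev}. With $\lambda=m_\ell^2/M^2$,
\begin{equation}
F_V=\lambda\int_0^1\!dx\,\frac{x^2(1-x)}{1-x+\lambda x^2}\,,\qquad
F_A=\lambda\int_0^1\!dx\,\frac{x(1-x)(4-x)+2\lambda x^3}{1-x+\lambda x^2}\,.
\end{equation}
The photon contribution is that of the SM. So is the $W$ contribution at fixed $G_\mu$, up to higher powers of $m_\ell^2/M_W^2$.

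Subtracting $\int_0^1x(4-x)\,dx=5/3$ under the integral sign, we can write
\begin{equation}
F_A=\frac53\lambda-\lambda^2I(\lambda)\,,\qquad I=\int_0^1\!dx\,\frac{x^3(2-x)}{1-x+\lambda x^2}\geq0\,.
\end{equation}
The sum rule~\eqref{eq:sumrule} then bounds the entire axial contribution, for any spectrum:
\begin{equation}\label{eq:ax}
\sum_n(g_A^n)^2F_A(M_n)\leq\frac{5m_\ell^2}{12v^2}\,(1+\xi)\,.
\end{equation}

For the vector part we use the spacelike form~\cite{LPdR}
\begin{equation}
F_V(M)=\int_0^1\!dx\,(1-x)\frac{Q_x^2}{Q_x^2+M^2}\,,\qquad Q_x^2=\frac{m_\ell^2x^2}{1-x}\,.
\end{equation}
For $p=p'=p_V$ the last term of Eq.~\eqref{eq:block} is nonnegative. Integrating over $x$, we get
\begin{equation}\label{eq:vec}
\sum_n(g_V^n)^2F_V(M_n)\geq\sum_ib_i^2F_V(m_i)\,.
\end{equation}

It remains to subtract the SM $Z$. Since $F_V\leq\lambda/3$, its contribution is at most
\begin{equation}\label{eq:aSM}
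\frac{m_\ell^2}{48\pi^2v^2}\big[-5+(1-4s_W^2)^2+3\lambda I(\lambda)\big]\,,\qquad\lambda=\frac{m_\ell^2}{M_Z^2}\,.
\end{equation}
From $x(2-x)\leq1$ we have $\lambda I\leq\lambda\ln(1+1/\lambda)$, which is below $2\times10^{-5}$ for the electron and the muon. The last two terms in the bracket therefore add up to less than $0.026$ for any SM value $0.21\leq s_W^2\leq0.25$. Combining Eqs.~\eqref{eq:ax}, \eqref{eq:vec} and~\eqref{eq:aSM} gives Eq.~\eqref{eq:Delta}.

The first inequality in Eq.~\eqref{eq:FV} is $F_V\leq\lambda/3$. For the second, write $F_V=\int_0^1dx/J(x)$ with $J=1/(\lambda x^2)+1/(1-x)$. The Cauchy--Schwarz inequality on $[0,x_0]$ gives
\begin{equation}
\Big(\frac{x_0^3}{3}\Big)^2\leq F_V\int_0^{x_0}\!dx\,x^4J\leq F_V\Big[\frac{x_0^3}{3\lambda}-\ln(1-x_0)\Big]\,.
\end{equation}
The choice $x_0=0.999$ yields $1/F_V\leq3.01/\lambda+63$.

\section{\label{app:sat}A model that saturates the bound}
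Any set $(k_i,b_i,m_i)$ with $\sum_ik_i^2<1$ and $d_i=0$ can be realized without anomalies. We take one doublet with $h_1=0$ and three right-handed neutrinos, and couple each $X_i$ to $B-L$. The choice $\epsilon=-k/s_W$ and $K=1+c_W^2\epsilon\epsilon^T$ gives the required $k_i$, and the $B-L$ couplings are adjusted to give the $b_i$.

The residue of Eq.~\eqref{eq:spec} at the $Z$ pole gives, in an aligned model,
\begin{equation}
\rho=\frac{1+T}{1+2T+U}\,,\qquad U=\sum_i\frac{k_i^2M_Z^4}{(m_i^2-M_Z^2)^2}\,.
\end{equation}
To first order in $T$ and $U$ we thus have $1-\rho=T+U$ and $R=U$, where we drop the small last term of Eq.~\eqref{eq:S}.

Suppose now that small positive values of $R$, $1-\rho$ and $\Delta a_e\gg10^{-16}$ are prescribed. We take $N=2$, with
\begin{gather}
m_1^2=m_eE\,,\qquad k_1^2=R\,,\qquad b_1^2=\frac{4\pi^2\Delta a_e}{F_V(m_1)}\,,\notag\\
m_2^2=\frac{M_Z^2}{2(1-\rho)}\,,\qquad k_2^2=\half\,,\qquad b_2=0\,.
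\end{gather}
The light state contributes $-R$ to $T$ and $R$ to $U$. The heavy state contributes $1-\rho$ to $T$, and only at second order to $U$. The terms discarded in Appendix~\ref{app:g2} are of order $10^{-16}$ here. All three prescribed values are therefore reproduced at leading order.

By Eq.~\eqref{eq:FV}, $b_1^2\geq12\pi^2\Delta a_eE/m_e$. At $y=\half$ we then have
\begin{equation}
|\Phi_b|=\frac{2|k_1b_1|}{g_Z}\geq\frac{4\pi v}{M_0}\sqrt{0.75\,\frac{E}{m_e}\,\Delta a_e\,R}\,,
\end{equation}
and the sign of $\Phi_b$ is that of $k_1b_1$, which is free. Both ends of the interval~\eqref{eq:aligned} are reached to within a factor $\sqrt{0.75/0.76}>0.99$.

\end{document}
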